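# Axial hyperplanes in circular cones: minimality by one change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vianello proved that an axial hyperplane minimizes relative perimeter in the cone $\{t>\lambda|x|\}\subset\mathbb R^{n+1}$ when $n\ge4$ and $0<\lambda\le (n-3)/(2\sqrt{n-2})$. We give a one-page proof, using an explicit change of variables and Bernoulli's inequality. As a separate complement, the same method gives the optimal range of $\lambda$ for every $n\ge3$, including the case $n=3$ left open in earlier work.

## 1. Introduction

For $\lambda>0$ let
$$
\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:\ t>\lambda|x|\},\qquad E=\{(x,t):\ x_1>0\}.
$$
Write $P(F;U)=|D\chi_F|(U)$ for the perimeter of $F$ in $U$, and $B_R$ for the open ball of radius $R$ about the origin. We say that $E$ is *minimizing in $\Omega$* if
$$
P(E;\Omega\cap B_R)\le P(F;\Omega\cap B_R)
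$$
for every $R>0$ and every set $F\subset\mathbb R^{n+1}$ of locally finite perimeter with $E\triangle F\Subset B_R$.

**Theorem A** (Vianello [V, Theorem 1.1]). *If $n\ge4$ and*
$$
0<\lambda\le\bar\lambda(n):=\frac{n-3}{2\sqrt{n-2}},
$$
*then $E$ is minimizing in $\Omega$.*

### Previous results

For $n=2$, the set $E$ is never minimizing, by the vertex-skipping theorem of Leonardi and Vianello [LV1]. For $n\ge3$ the same authors proved stability when
$$\lambda(1+\lambda)^2\le 2\,\Gamma(n/4)^2/\Gamma((n-2)/4)^2,$$
and posed minimality for $n=3$ as an open problem [LV2]. The constant $\bar\lambda(n)$ comes from Morgan's theorem [M] on the analogous problem inside the hypersurface $\partial\Omega$; see also [DJX, W].

To my knowledge, the only proof of Theorem A in the literature is the original one. Following Morgan and Lawlor [L1], it constructs a calibrating form on $\partial\Omega$ by solving a differential inequality. It converts the form into a vector field with the Hodge star and extends that field to $\Omega$. It then removes a tube around the singular set and applies the Gauss–Green theorem, using the structure theory of reduced boundaries.

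### What is new

Section 2 is a complete proof of Theorem A, for the full range of $\lambda$ and all competitors. Its only computation is the speed and the Jacobian of an explicit family of curves. It needs no differential forms, differential inequality, divergence theorem, reduced boundaries or traces, and no estimate near a singular set. The only property of the competitor's perimeter that it uses is that mollification does not increase total variation.

Bounding area from below by slicing along curves is a classical idea. For minimal cones it appears in Lawlor's area-nonincreasing retractions and directed slicing [L1, L2]. Our curves keep a constant height above $\partial\Omega$, as do the curves in [LV2] and the flow lines of the field in [V]. The new ingredient is to choose their horizontal projections to be hyperbolas, which reduces the theorem to Bernoulli's inequality.

Section 3 is not needed for Theorem A. It uses a different family of curves to prove the following result, which appears to be new.

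**Theorem B.** *Let $n\ge3$ and $a=(n-2)/2$, and put*
$$
g(\theta)=\int_0^\infty\frac{h^{a-1}\,dh}{(1+2h\cos\theta+h^2)^{a}} .
$$
*The equation $g'(\theta)/g(\theta)=\cot\theta$ has a unique root $\theta_n\in(0,\pi/2)$. The set $E$ is minimizing in $\Omega$ if and only if $\lambda\le\lambda_n:=\cot\theta_n$.*

### Notation

We identify $\partial E\cap\Omega$ with
$$
H=\{p=(y,\tau)\in\mathbb R^{n-1}\times\mathbb R:\ \tau>\lambda|y|\}.
$$
The set $H'=H\cap\{y\neq0\}$ has full measure in $H$.

## 2. Proof of Theorem A

### Step 1. The curves

We exhibit a smooth map $\Phi$ on $\mathbb R\times H'$ with three properties:

* **(a)** $\Phi(0,p)=(0,p)$, and the first coordinate of $\Phi(s,p)$ is $s$;
* **(b)** $\Phi$ is injective and takes values in $\Omega$;
* **(c)** $|\partial_s\Phi|\le J$, where $J=\det D\Phi$.

Let $b=\frac{n-3}{n-1}$. Since $(n-3)b-b^2=(n-2)b^2$ and $\frac b{1+b}=\frac{n-3}{2(n-2)}$, the hypothesis $\lambda\le\bar\lambda(n)$ says exactly that
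$$
b^2+\lambda^2(1+b)^2\le(n-3)\,b. \tag{1}
$$
For $s\in\mathbb R$ and $p=(y,\tau)\in H'$, set
$$
q=|y|,\qquad r=\sqrt{q^2+bs^2},\qquad \rho=\sqrt{q^2+(1+b)s^2},
$$
and define
$$
\boxed{\ \Phi(s,p)=\Big(s,\ \frac rq\,y,\ \tau+\lambda(\rho-q)\Big).\ }
$$

Property (a) is clear. If $\Phi(s,p)=(x,t)$, then $|x|=\rho$, so $t-\lambda|x|=\tau-\lambda q>0$. Moreover, $(x,t)$ determines first $s$, then $y$, then $\tau$. This proves (b).

The matrix $D\Phi$ is block triangular in the variables $(s,y,\tau)$, with first and last diagonal entries equal to $1$. The middle block is the differential of the radial map $y\mapsto ry/q$ in $\mathbb R^{n-1}$. It has the eigenvalue $r/q$ in the $n-2$ angular directions, and $\partial r/\partial q=q/r$ in the radial direction. Hence $J=(r/q)^{n-3}$. Using $r,\rho\ge q$ and (1), and then Bernoulli's inequality with exponent $n-3\ge1$, we obtain (c):
$$
|\partial_s\Phi|^2
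=1+\frac{b^2s^2}{r^2}+\frac{\lambda^2(1+b)^2s^2}{\rho^2}
\le 1+(n-3)\frac{bs^2}{q^2}
\le\Big(1+\frac{bs^2}{q^2}\Big)^{n-3}=J^2 .
$$

### Step 2. Properties (a)–(c) imply minimality

Let $E\triangle F\Subset B_R$ and $U=\Omega\cap B_R$. Let $u_\varepsilon=\kappa_\varepsilon*\chi_F$, where $\kappa_\varepsilon$ is a standard mollifier supported in $B_\varepsilon$. Put $G_\varepsilon=|\nabla u_\varepsilon|$ on
$$U_\varepsilon=\{z\in U:\operatorname{dist}(z,\partial U)>\varepsilon\},$$
and $G_\varepsilon=0$ elsewhere. Since $|\nabla u_\varepsilon|\le\kappa_\varepsilon*|D\chi_F|$, Fubini's theorem gives $\int G_\varepsilon\le P(F;U)$.

Fix $p\in H'$ with $|p|<R$, and choose $R'\in(|p|,R)$ with $E\triangle F\Subset B_{R'}$. Follow the curve $s\mapsto\Phi(s,p)$ from $s=0$, in both directions, until it first meets $\partial B_{R'}$. By (a) and (b), this gives a compact arc in $U$ with one endpoint in $\{x_1<0\}$ and the other in $\{x_1>0\}$.

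Near both endpoints $F$ coincides with $E$. So for all small $\varepsilon$, the arc lies in $U_\varepsilon$, and $u_\varepsilon$ takes the values $0$ and $1$ at its endpoints. For such $\varepsilon$, the fundamental theorem of calculus and (c) give
$$
1\le\int_{\mathbb R}G_\varepsilon(\Phi(s,p))\,|\partial_s\Phi|\,ds\le\int_{\mathbb R}G_\varepsilon(\Phi(s,p))\,J\,ds .
$$
Integrate in $p$, apply Fatou's lemma, and change variables using the injectivity of $\Phi$:
$$
\begin{aligned}
P(E;U)=\mathcal L^n\big(\{p\in H':|p|<R\}\big)
&\le\liminf_{\varepsilon\to0}\int_{H'}\int_{\mathbb R}(G_\varepsilon\circ\Phi)\,J\,ds\,dp\\
&\le\liminf_{\varepsilon\to0}\int_{\Omega} G_\varepsilon\ \le\ P(F;U).
\end{aligned}
$$
This proves Theorem A. $\qquad\blacksquare$

**Remark.** Any $b>0$ satisfying (1) would do. Such a $b$ exists exactly when $\lambda\le\bar\lambda(n)$, which explains the constant. The choice $b=0$ gives the curves used in [LV2] to compute the second variation. For those, $J=1$, while the speed exceeds $1$ when $s\neq0$ because the curves must climb to stay in the cone. Taking $b>0$ spreads the curves apart enough to compensate.

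## 3. Complement: the optimal threshold

We now prove Theorem B. Step 2 used only (a)–(c), with no restriction on $n$ or $\lambda$. To prove minimality it therefore suffices to find another map with these properties. We build it from the logarithmic gradient of a positive Jacobi field, a familiar tool in stability theory (see, for example, [FS]).

### 3.1. A harmonic function

On the half-space $\{p=(y,\tau)\in\mathbb R^n:\tau>0\}$, use polar coordinates $|y|=\ell\sin\theta$ and $\tau=\ell\cos\theta$, with unit coordinate vectors $e_\ell,e_\theta$. Then $H=\{\theta<\theta_0\}$, where $\cot\theta_0=\lambda$. Define
$$
\varphi(p)=\int_0^\infty\frac{h^{a-1}\,dh}{\big(|y|^2+(\tau+h)^2\big)^{a}}=\ell^{-a}g(\theta).
$$
The integral and its derivatives converge locally uniformly because $a>0$. Since $2a=n-2$, the function $\varphi$ is a superposition of Newtonian kernels, so it is positive and harmonic.

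Put $m=g'/g$ and
$$
w=(w_y,w_\tau)=-\nabla\log\varphi=\frac{a\,e_\ell-m\,e_\theta}{\ell},
\qquad
Q(\theta)=y\cdot w_y=a\sin^2\theta-m\sin\theta\cos\theta .
$$
Harmonicity gives $\operatorname{div}w=|w|^2$. Since $p\cdot w=a$, we have $\tau w_\tau=a-Q$. Differentiating under the integral sign shows that $w_\tau>0$, and that $y\cdot w_y>0$ when $y\ne0$. Thus $0<Q<a$ on $(0,\pi/2)$.

**Lemma.** *The functions $m$ and $Q$ vanish at $0$ and are strictly increasing on $[0,\pi/2)$.*

*Proof.* Since $g$ is even, $m(0)=Q(0)=0$. The equation $\Delta\varphi=0$ reads
$$(g'\sin^{2a}\theta)'=a^2g\sin^{2a}\theta.$$
Hence $m>0$ on $(0,\pi/2)$, and
$$
m'=a^2-m^2-2am\cot\theta. \tag{2}
$$
Differentiating the formula for $Q$ and using (2), we find
$$
Q'\tan\theta=Q(Q+1-2a)+(a-Q)(a+1-Q)\tan^2\theta. \tag{3}
$$
Now differentiate (2) and (3) on $(0,\pi/2)$. At a critical point of $m$ we get $m''=2am/\sin^2\theta>0$. At a critical point of $Q$ we get $Q''=2(a-Q)(a+1-Q)/\cos^2\theta>0$. So neither function has an interior local maximum. Both vanish at $0$ and are positive afterwards, so both are strictly increasing. $\square$

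It follows that $m(\theta)=\cot\theta$ has exactly one root $\theta_n\in(0,\pi/2)$, and that
$$
\lambda\le\lambda_n\iff m(\theta_0)\ge\lambda. \tag{4}
$$

### 3.2. Minimality for $\lambda\le\lambda_n$

Let $\Psi_\sigma$ be the flow of $w$. Along a trajectory starting in $H'$, the quantities $|y|$, $\tau$ and $\ell$ increase, while $\theta$ decreases. By the Lemma, $|w|^2=(a^2+m^2)/\ell^2$ then decreases. In particular, the trajectory exists for all $\sigma\ge0$ and stays in $H'$. Define
$$
\Phi(s,p)=\big(s,\ \Psi_{s^2/2}(p)\big).
$$
This map is smooth and injective, and it satisfies (a).

Along a trajectory $(y(\sigma),\tau(\sigma))$, the Lemma and (4) give
$$
\frac12\frac{d}{d\sigma}\big(\tau^2-\lambda^2|y|^2\big)
=a-(1+\lambda^2)Q(\theta)
\ge a-(1+\lambda^2)Q(\theta_0)
=\lambda\,m(\theta_0)\ge\lambda^2 .
$$
At time $\sigma=s^2/2$ we therefore have $\tau^2>\lambda^2(|y|^2+s^2)$ and $\tau>0$. So $\Phi(s,p)\in\Omega$, which proves (b).

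Finally, Liouville's formula, the identity $\operatorname{div}w=|w|^2$, and the monotonicity of $|w|$ give (c):
$$
J^2=\exp\Big(2\int_0^{s^2/2}|w(\Psi_\sigma(p))|^2\,d\sigma\Big)
\ge1+s^2\,|w(\Psi_{s^2/2}(p))|^2=|\partial_s\Phi|^2 .
$$
By Step 2, $E$ is minimizing.

### 3.3. Failure of minimality for $\lambda>\lambda_n$

We use the standard second variation formula for free-boundary minimal hypersurfaces, away from the vertex; for this cone see [LV2, Section 3]. Along $\partial H\setminus\{0\}$, the principal curvature of $\partial\Omega$ in the direction $e_1$ is $\lambda/\ell$. So if $E$ is minimizing, then $H$ is *stable*, meaning that
$$
\mathcal S(f):=\int_H|\nabla f|^2\,dp-\lambda\int_{\partial H}\frac{f^2}{\ell}\,d\mathcal H^{n-1}\ \ge\ 0
\qquad\text{for all }f\in C_c^\infty(\overline H\setminus\{0\}).
$$

Take $f=\eta(\log\ell)\,\varphi$ with $0\not\equiv\eta\in C_c^\infty(\mathbb R)$. Since $\varphi$ is harmonic,
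$$
|\nabla f|^2=\ell^{-2}\varphi^2(\eta')^2+\operatorname{div}(\eta^2\varphi\nabla\varphi).
$$
The outer normal derivative of $\varphi$ on $\partial H$ is $m(\theta_0)\varphi/\ell$. Integrating by parts and passing to polar coordinates, we obtain
$$
\mathcal S(f)=c_1\int_{\mathbb R}(\eta')^2+c_2\big(m(\theta_0)-\lambda\big)\int_{\mathbb R}\eta^2,
$$
where $c_1,c_2>0$ do not depend on $\eta$.

If $\lambda>\lambda_n$, then $m(\theta_0)<\lambda$ by (4). Replacing $\eta$ by $\eta(\cdot/L)$ with $L$ large makes $\mathcal S(f)<0$. Hence $H$ is unstable and $E$ is not minimizing. This proves Theorem B. $\qquad\blacksquare$

### 3.4. Consequences

The proof shows that, for every $n\ge3$, the axial hyperplane is minimizing if and only if it is stable. Since $\lambda_3>0$, vertex-skipping already fails for convex cones in $\mathbb R^4$.

For $n=4$ one has $g(\theta)=\theta/\sin\theta$, so $\theta_4$ solves $\tan\theta=2\theta$. This gives $\lambda_4\approx0.429$, compared with $\bar\lambda(4)\approx0.354$.

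## References

[DJX] Q. Ding, J. Jost, Y. L. Xin, *Existence and non-existence of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature*, arXiv:1308.4963.

[FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).

[L1] G. Lawlor, *A sufficient criterion for a cone to be area-minimizing*, Mem. Amer. Math. Soc. 91 (1991), no. 446.

[L2] G. Lawlor, *Proving area minimization by directed slicing*, Indiana Univ. Math. J. 47 (1998).

[LV1] G. P. Leonardi, G. Vianello, *A vertex-skipping property for almost-minimizers of the relative perimeter in convex sets*, preprint, 2024.

[LV2] G. P. Leonardi, G. Vianello, *Stability of axial free-boundary hyperplanes in circular cones*, arXiv:2502.21205.

[M] F. Morgan, *Area-minimizing surfaces in cones*, Comm. Anal. Geom. 10 (2002).

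[V] G. Vianello, *Minimality of free-boundary axial hyperplanes in high dimensional circular cones via calibration*, arXiv:2601.06601.

[W] Y. Wang, *Area-minimizing hypersurfaces in singular ambient manifolds*, arXiv:2406.18235.
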